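\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\bfI}{\mathbf I}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\calO}{\mathcal O}
\newcommand{\Yhg}{Y_\hbar(\g)}
\newcommand{\qloop}{U_q(L\g)}
\newcommand{\OY}{\calO_{\mathrm{int}}(\Yhg)}
\newcommand{\OU}{\calO_{\mathrm{int}}(\qloop)}
\newcommand{\ONC}{\calO^{\mathrm{NC}}_{\mathrm{int}}(\Yhg)}
\newcommand{\OPi}{\calO^{\Pi}_{\mathrm{int}}(\Yhg)}
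\newcommand{\OOm}{\calO^{\Omega}_{\mathrm{int}}(\qloop)}
\newcommand{\Fun}{\mathsf\Gamma}
\newcommand{\Inv}{\mathsf\Lambda}
\newcommand{\sn}{\mathsf s}
\newcommand{\veps}{\varepsilon}
\newcommand{\Exp}[1]{e^{2\pi\iota #1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title[Yangians, quantum loop algebras and divisors]
{Yangians, quantum loop algebras and operator--valued divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a symmetrisable Kac--Moody algebra, $\hbar\in\C\setminus\Q$ and
$q=e^{\pi\iota\hbar}$. Gautam and Toledano Laredo defined a functor from the
non--congruent, integrable category $\calO$ representations of the Yangian $\Yhg$
to representations of the quantum loop algebra $\qloop$, and proved that it
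becomes an isomorphism of categories once a branch of the logarithm is fixed.
We give a short proof of their theorem, in the same generality and for the same
functor. In place of difference equations and their inverse monodromy problem,
we use the operator--valued divisor of the commuting fields, which is the same
for both algebras. The remaining relations are matched, in both directions at
once, by two identities for the Gamma function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a symmetrisable Kac--Moody algebra. Fix $\hbar\in\C\setminus\Q$ and
put $q=e^{\pi\iota\hbar}$, where $\iota=\sqrt{-1}$. We write $\OY$ and $\OU$ for
the categories of integrable, category $\calO$ representations of the Yangian
and of the quantum loop algebra. For semisimple $\g$, these consist of the
finite--dimensional representations (of type 1).

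Gautam and Toledano Laredo \cite{GTL} proved that the second category is
isomorphic to an explicit subcategory of the first. The aim of this paper is to
give a short and elementary proof of their theorem.

\subsection{}\label{ss:main}
A subset of $\C$ is \emph{non--congruent} if it injects into $\C/\Z$. Let $\ONC$
be the full subcategory of those $V\in\OY$ on which each of the raising and
lowering fields $x_i^\pm(u)$ has a non--congruent set of poles.

Throughout, $\Pi\subset\C$ denotes a non--congruent set such that
$\Pi\pm\hbar/2\subset\Pi$, and $\Omega=\exp(2\pi\iota\Pi)$. The full subcategories
$\OPi$ and $\OOm$ are defined by requiring the Drinfeld polynomials of all simple
subquotients to have their roots in $\Pi$ and $\Omega$ respectively. We denote the
spectral shift of a representation $V$ by $V(c)$.

\begin{thm}[{\cite[Thms.~5.4, 6.3 and Prop.~7.7]{GTL}}]\hfill
\begin{enumerate}
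\item There is an exact, faithful functor
\[\Fun:\ONC\longrightarrow\OU\]
which leaves the underlying weight spaces and linear maps unchanged, and satisfies
$\Fun(V(c))=\Fun(V)(\Exp{c})$ for all $c\in\C$.
\item $\OPi$ is contained in $\ONC$, and $\Fun$ restricts to an isomorphism of
categories $\OPi\to\OOm$. Its inverse $\Inv_\Pi$ satisfies
$\Inv_{\Pi+c}(\V(\Exp{c}))=\Inv_\Pi(\V)(c)$.
\item $\Fun$ exponentiates the roots of Drinfeld polynomials and the spectral
parameters of $q$--characters. It takes simple objects of $\OPi$ to simple objects.
\end{enumerate}
\end{thm}

One obtains $\Omega=\C^\times$, and so the whole of $\OU$, by taking
$\Pi=S+\frac\hbar2\Z$, where $S$ is a set of representatives of
$\C/(\Z+\frac\hbar2\Z)$. The restriction to $\OPi$ in the last sentence of (iii)
cannot be dropped, as the example in \S\ref{ss:example} shows.

\subsection{}
The two algebras have been compared in several ways.
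\begin{enumerate}
\item[(1)] In simply--laced type, Varagnolo \cite{V} matched the characters of
their simple modules by means of quiver varieties. More recently, Varagnolo and
Vasserot \cite{VV} have related representations of truncated shifted quantum loop
algebras to quiver Hecke algebras, by means of Coulomb branches.
\item[(2)] For formal $\hbar$, suitable completions of the two algebras are
isomorphic \cite{GTL-formal}. This parallels Lusztig's theorem on affine and
graded Hecke algebras \cite{Lu}.
\item[(3)] In \cite{GTL}, the commuting fields of $\qloop$ are the connection
matrices of the difference equations $\phi(u+1)=\xi_i(u)\phi(u)$, where $\xi_i$
are the commuting fields of $\Yhg$. The inverse functor is obtained by solving a
Riemann--Hilbert problem. The relations of each algebra are then verified
separately, by contour integration.
\end{enumerate}

\subsection{}
Our starting point is already visible on the highest weight vector of a
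two--dimensional representation for $\g=\Lsl_2$. The commuting fields of the two
algebras act on it by
\[\frac{u-b+\hbar}{u-b}\qquad\text{and}\qquad
\frac{\sin\pi(u-b+\hbar)}{\sin\pi(u-b)}.\]
These functions have the same divisor, read on $\C$ and on $\C/\Z$ respectively.

On a general representation, we define the divisor $D_i$ of $\xi_i$ as the polar
part of $d\log\xi_i$. It is an operator--valued distribution, with finite support
on each weight space. Its commutation relations with the raising and lowering
operators are linear, and they are identical for the two algebras. The functor
$\Fun$ pushes $D_i$ forward along $\C\to\C/\Z$, and $\Inv_\Pi$ lifts it to $\Pi$.
There is thus no difference equation to solve and no factorisation problem.

What remains is to replace $t$ by $\sin(\pi t)/\pi$ in two quadratic relations.
This is done by the two identities of Proposition \ref{ss:identities}. Their
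coefficients are invertible on $\Pi\times\Pi$, so they serve for both functors.

\subsection{}
Two auxiliary steps become shorter as well. The Serre relations follow from a
family of $\Lsl_2$--triples indexed by functions, with no induction on loop degrees
(\S\ref{ss:serre}). Also, one commutator with $D_i$ locates the poles of all fields
in terms of the eigenvalues of $\xi_i$, so extensions of modules need no separate
treatment (\S\ref{ss:support}).

The outside results used are the representation theory of $\Lsl_2$ and $U_q\Lsl_2$,
the functional equations of the Gamma function, and the highest weight theory
which is needed to state the theorem. No result of \cite{GTL} is assumed.

\subsection{}
Several ingredients come from earlier work. The functor, including its Gamma
factors, is that of \cite{GTL}. We also take from that paper the rationality
argument in \S\ref{ss:dictproof} (see also \cite{BK}), the case $f=1$ of
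\S\ref{ss:serre}, the induction in \S\ref{ss:simple}, and the small shift $\veps$
in \S\ref{ss:forwardC}.

The series $\log\xi_i$ was introduced by Levendorskii \cite{Le}. Its Borel
transform is the main tool of \cite{GTL-formal}, where the formal versions of our
relation (D) and of the exponentials $F^{D}$ appear; $D_i$ is the numerical
counterpart of that transform. The description of loop generators by derivatives
of delta functions is familiar, see for instance \cite{MY}. The operator $F^D$ is
essentially a product of Contou-Carr\`ere symbols \cite{CC}, and Lemma
\ref{ss:div} is an elementary case of Weil reciprocity. For semisimple $\g$, finer
results on poles than Theorem \ref{ss:support} are proved in \cite{GW}.

\subsection{Outline of the paper}
Section \ref{se:algebras} describes the representations of both algebras by one
set of relations. Section \ref{se:divisors} introduces divisors, and Section
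\ref{se:categories} uses them to characterise $\OPi$ and $\OOm$. Parts (i), (ii)
and (iii) of Theorem \ref{ss:main} are proved in Sections \ref{se:functor},
\ref{se:inverse} and \ref{se:qchar} respectively.

\section{Yangians and quantum loop algebras}\label{se:algebras}

\subsection{}
Let $(a_{ij})_{i,j\in\bfI}$ be the Cartan matrix of $\g$, with symmetrising integers
$d_i>0$ and realisation $(\h,\alpha_i,\alpha_i^\vee)$, so that
$\alpha_j(\alpha_i^\vee)=a_{ij}$. Put $q^x=e^{\pi\iota\hbar x}$, $q_i=q^{d_i}$ and
$\hbar_i=\hbar d_i$. Whenever two indices $i,j$ are in play, we abbreviate
\[a=\hbar d_ia_{ij}/2,\qquad Q=\Exp{a}=q_i^{a_{ij}},\qquad m=1-a_{ij}.\]
The number $a$ is symmetric in $i$ and $j$, and equals $\hbar_i$ if $i=j$.

\subsection{The Yangian $\Yhg$}
This algebra has generators $\h$ and $\xi_{i,r},x^\pm_{i,r}$ ($i\in\bfI$,
$r\in\N$), with the following relations.
\begin{enumerate}
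\item[(Y1)] $\h$ and all $\xi_{i,r}$ commute, and $\xi_{i,0}=d_i\alpha_i^\vee$.
\item[(Y2)] $[h,x^\pm_{j,s}]=\pm\alpha_j(h)x^\pm_{j,s}$ for $h\in\h$.
\item[(Y3)] $[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]
=\pm a(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r})$.
\item[(Y4)] The same as (Y3), with $x_i^\pm$ in place of $\xi_i$.
\item[(Y5)] $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s}$.
\item[(Y6)] For $i\ne j$, the symmetrisation of
$\ad(x^\pm_{i,r_1})\cdots\ad(x^\pm_{i,r_m})x^\pm_{j,s}$ in $r_1,\dots,r_m$ is zero.
\end{enumerate}

\subsection{The quantum loop algebra $\qloop$}
Here the generators are $K_h$ ($h\in\h$) and $\Psi^\pm_{i,k},\X^\pm_{i,k}$
($i\in\bfI$, $k\in\Z$), where $\Psi^\pm_{i,k}=0$ if $\pm k<0$. The relations are as
follows.
\begin{enumerate}
\item[(QL1)] All $K_h$ and $\Psi^\pm_{i,k}$ commute, $K_0=1$,
$K_hK_{h'}=K_{h+h'}$, and $\Psi^\pm_{i,0}=K_{\pm d_i\alpha_i^\vee}$.
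\item[(QL2)] $K_h\X^\pm_{j,l}K_h^{-1}=q^{\pm\alpha_j(h)}\X^\pm_{j,l}$.
\item[(QL3)] For both signs $\eta$,
\[\Psi^\eta_{i,k+1}\X^\pm_{j,l}-Q^{\pm1}\X^\pm_{j,l}\Psi^\eta_{i,k+1}
=Q^{\pm1}\Psi^\eta_{i,k}\X^\pm_{j,l+1}-\X^\pm_{j,l+1}\Psi^\eta_{i,k}.\]
\item[(QL4)] The same as (QL3), with $\X_i^\pm$ in place of $\Psi_i^\eta$.
\item[(QL5)] $[\X^+_{i,k},\X^-_{j,l}]
=\delta_{ij}(\Psi^+_{i,k+l}-\Psi^-_{i,k+l})/(q_i-q_i^{-1})$.
\item[(QL6)] For $i\neq j$, the symmetrisation in $k_1,\dots,k_m$ of
\[\sum_{s=0}^m(-1)^s\genfrac{[}{]}{0pt}{}{m}{s}_{q_i}
\X^\pm_{i,k_1}\cdots\X^\pm_{i,k_s}\,\X^\pm_{j,l}\,
\X^\pm_{i,k_{s+1}}\cdots\X^\pm_{i,k_m}\]
is zero.
\end{enumerate}

\subsection{Integrable representations}
Call a graded space $V=\bigoplus_{\mu\in\h^*}V_\mu$ \emph{integrable} if
\begin{itemize}
\item each $V_\mu$ is finite--dimensional,
\item its weights $\mu$ satisfy $\mu(\alpha_i^\vee)\in\Z$, and lie in finitely
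many cones $\lambda-\sum_i\N\alpha_i$,
\item each string $\mu+\Z\alpha_i$ contains finitely many weights.
\end{itemize}
An object of $\OY$ (resp.\ $\OU$) is a module with such a grading, where $h$
(resp.\ $K_h$) acts on $V_\mu$ by $\mu(h)$ (resp.\ $q^{\mu(h)}$).\footnote{The
integrality of weights is automatic for $\Yhg$. For $\qloop$ it is the usual type 1
convention, implicit in \cite[\S3.1, \S3.3]{GTL}.} In either case we let
$\alpha_i^\vee$ act on $V_\mu$ by $\mu(\alpha_i^\vee)$.

\subsection{Distributions}
We treat the two algebras together, with the following notation, in which
$z=\Exp{u}$.
\[\begin{array}{l|c|c|c|c}
& E & R & \theta(t) & \text{points at infinity}\\ \hline
\text{rational case, }\Yhg & \C & \C[u] & t & u=\infty\\
\text{trigonometric case, }\qloop & \C/\Z & \C[z^{\pm1}] & \sin(\pi t)/\pi
& z=0,\infty
\end{array}\]
A rational function on $E$ is a quotient of elements of $R$. Derivatives and
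residues are always taken in the additive coordinate $u$, and we put
$\Res(F)=\sum_{p\in E}\Res_pF(u)\,du$.

A \emph{test function} $f$ on $E$ is a collection of holomorphic germs, one at
each point, with no compatibility required. It is \emph{concentrated at $p$} if
its other germs vanish. We write $1_p$ for the one which is concentrated at $p$
and has germ $1$ there.

A \emph{distribution} with values in a finite--dimensional space is a linear map
$f\mapsto\phi[f]$ which depends only on finitely many Taylor coefficients of $f$
at finitely many points. The smallest such set of points is its \emph{support}.
By Hermite interpolation, distributions are the same as linear maps on $R$ which
vanish on a non--zero ideal. For example, if $F$ is rational, then
$f\mapsto\Res(fF)$ is a distribution, whose support is the set of poles of $F$
in $E$.

We write $\phi(u)$ to name the variable. Distributions on $E\times E$ are defined
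in the same way, and $\phi(u)\psi(v)$ is the one which takes $f_1(u)f_2(v)$ to
$\phi[f_1]\psi[f_2]$. A distribution can be multiplied by any scalar or
operator--valued function which is holomorphic near its support. It can be
divided by such a function if the latter is invertible there.

On an integrable space $V$, all these notions are applied to one weight space at a
time. Supports and sets of poles on $V$ are unions over all weight spaces. They may
be infinite, but each identity below involves only finitely many weight spaces.

\subsection{A common presentation}\label{ss:dict}
A \emph{system} on an integrable space $V$ consists, for each $i\in\bfI$, of
\begin{itemize}
\item a rational function $\xi_i$ on $E$, with values in operators of degree $0$,
\item distributions $e_i^\pm$ on $E$, with values in operators of degree
$\pm\alpha_i$.
\end{itemize}
All values of all the $\xi_i$ are required to commute, and the following relations
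to hold.
\begin{enumerate}
\item[(N)] In the rational case,
$\xi_i=1+\hbar_i\alpha_i^\vee u^{-1}+O(u^{-2})$. In the trigonometric case, $\xi_i$
takes the values $q_i^{\alpha_i^\vee}$ at $z=\infty$ and $q_i^{-\alpha_i^\vee}$
at $z=0$.
\item[(A)] $\theta(u-v\mp a)\,\xi_i(u)e_j^\pm(v)
=\theta(u-v\pm a)\,e_j^\pm(v)\xi_i(u)$ wherever $\xi_i(u)$ is regular.
\item[(B)] $\theta(u-v\mp a)\,e_i^\pm(u)e_j^\pm(v)
=\theta(u-v\pm a)\,e_j^\pm(v)e_i^\pm(u)$.
\item[(C)] $[e_i^+[f_1],e_j^-[f_2]]
=\delta_{ij}\,\theta(\hbar_i)^{-1}\Res(f_1f_2\,\xi_i)$.
\end{enumerate}
In the trigonometric case, (A) and (B) are read in local lifts of $u,v$ to $\C$.
Multiplication by the unit $2\pi\iota\,e^{\pi\iota(u+v\pm a)}$ turns their two
coefficients into the periodic functions
\begin{equation}\label{eq:periodic}
z-Q^{\pm1}y\qquad\text{and}\qquad Q^{\pm1}z-y,\qquad\text{where }y=\Exp{v}.
\end{equation}
Relation (C) says that $[e_i^+(u),e_j^-(v)]$ sees only the restriction of a test
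function to the diagonal $u=v$. It also shows that the poles of $\xi_i$ on $V$ lie
in the support of $e_i^+$, and in that of $e_i^-$.

\begin{prop}
Structures of an object of $\OY$ (resp.\ $\OU$) on $V$ correspond bijectively to
rational (resp.\ trigonometric) systems on $V$, by
\begin{align*}
e_i^\pm[u^r]&=d_i^{-1/2}x^\pm_{i,r}, &
\xi_i&=1+\hbar\textstyle\sum_{r\ge0}\xi_{i,r}u^{-r-1}\ \text{ near }u=\infty,\\
\text{resp.}\quad e_i^\pm[z^k]&=\X^\pm_{i,k}, &
\xi_i&=\textstyle\sum_k\Psi^\pm_{i,k}z^{-k}\ \text{ near }z^{\mp1}=0.
\end{align*}
\end{prop}

In the rational case, the field $x_i^\pm(u)=\hbar\sum_rx^\pm_{i,r}u^{-r-1}$ is
$\hbar\sqrt{d_i}$ times the value of $e_i^\pm(v)$ on $(u-v)^{-1}$. Its set of poles is
therefore the support of $e_i^\pm$. The shifts $V(c)$ and $\V(\Exp{c})$ are obtained
by translating a system by $c$, that is, by replacing $\xi_i(u)$ with $\xi_i(u-c)$
and $e_i^\pm[f(v)]$ with $e_i^\pm[f(v+c)]$.

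\subsection{Proof of Proposition \ref{ss:dict}}\label{ss:dictproof}
Given a module, define $e_i^\pm$ on $R$ by the formulae above. Put
$T=\xi_{i,1}-\frac\hbar2\xi_{i,0}^2$, resp.\ $T=\Psi^-_{i,0}\Psi^+_{i,1}$. Relations
(Y2)--(Y3), resp.\ (QL2)--(QL3), give
\[[T,e_i^\pm[f]]=\pm2d_i\,e_i^\pm[uf],\qquad\text{resp.}\qquad
[T,e_i^\pm[f]]=\pm(q_i^2-q_i^{-2})\,e_i^\pm[zf].\]
By the Cayley--Hamilton theorem for $\ad(T)$ on $\Hom(V_\mu,V_{\mu\pm\alpha_i})$, the
restriction of $e_i^\pm$ to $V_\mu$ vanishes on a non--zero ideal. It is therefore a
distribution, and so is $\phi[f]=[e_i^+[f],e_i^-[1]]$. By (Y5), resp.\ (QL5), the
rational function
\[\xi_i=1+\hbar_i\,\phi\Big[\frac1{u-v}\Big],\qquad\text{resp.}\qquad
\xi_i=\Psi^-_{i,0}+(q_i-q_i^{-1})\,\phi\Big[\frac z{z-y}\Big],\]
where $\phi$ acts in the variable $v$, has the required expansions.

Now let $\xi_i$ and $e_i^\pm$ be any rational functions and distributions which are
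related to the generators as in the statement. The first two relations of each
algebra express the grading, the commutativity of the $\xi_i$, and (N). In view of
\eqref{eq:periodic}, testing (A) on monomials and expanding at infinity gives (Y3),
resp.\ (QL3). In the rational case there is one further non--trivial coefficient,
which is (Y2) for $h=\xi_{i,0}$. Testing (B) on monomials gives (Y4), resp.\ (QL4).
Finally, the residue theorem gives
\[\Res(u^r\xi_i)=\hbar\xi_{i,r},\qquad\text{resp.}\qquad
2\pi\iota\Res(z^k\xi_i)=\Psi^+_{i,k}-\Psi^-_{i,k}.\]
As $q_i-q_i^{-1}=2\pi\iota\,\theta(\hbar_i)$ in the trigonometric case, (C) is
equivalent to (Y5), resp.\ (QL5). It remains to show that every system satisfies the
Serre relations.

\subsection{The Serre relations}\label{ss:serre}
Fix $i\neq j$, a sign $\pm$, a weight $\mu$ and $f_0\in R$. The spaces
$W=\bigoplus_nV_{\mu+n\alpha_i}$ and $W'=\bigoplus_nV_{\mu\pm\alpha_j+n\alpha_i}$ are
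finite--dimensional. Let $f\in R$ have no zero on the finite supports of $e_i^+$ and
$e_i^-$ on $W\oplus W'$. By (C) and (N), the operators
\[\mathsf e=e_i^\pm[f],\qquad\mathsf f=e_i^\mp[1/f],\qquad\mathsf h=\pm\alpha_i^\vee\]
define an action of $\Lsl_2$ on $W$ and $W'$, resp.\ of $U_{q_i}\Lsl_2$ with
$\mathsf k=q_i^{\mathsf h}$. Hence $\Hom(W,W')$ is a finite--dimensional module under
the adjoint action
\[\mathsf e\cdot A=\mathsf eA-\mathsf kA\mathsf k^{-1}\mathsf e,\qquad
\mathsf f\cdot A=[\mathsf f,A]\,\mathsf k,\]
where $\mathsf k=1$ in the rational case (see \cite[Ch.~2 and 4]{J}). The element
$A=e_j^\pm[f_0]$ has weight $a_{ij}=1-m$, and is killed by $\mathsf f$ by (C). It is
therefore killed by $\mathsf e^m$, which means that
\[\sum_{s=0}^m(-1)^s\genfrac{[}{]}{0pt}{}{m}{s}\,
e_i^\pm[f]^{s}\,e_j^\pm[f_0]\,e_i^\pm[f]^{m-s}=0\quad\text{on }W,\]
with ordinary, resp.\ $q_i$--binomial, coefficients.

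For an arbitrary $f\in R$, this applies to $f+c$ for all but finitely many $c\in\C$.
The expression is polynomial in $c$, so it vanishes for $f$ too. Its polarisation in
$f$ is (Y6), resp.\ (QL6). \qed

\section{Divisors}\label{se:divisors}

\subsection{}
Let $W$ be a finite--dimensional space. A \emph{divisor} on $E$ is an
$\End(W)$--valued distribution $D$ such that $W$ is a direct sum of invariant
subspaces, on each of which
\begin{equation}\label{eq:divisor}
D[f]=\sum_pn_pf(p)+N[f'].
\end{equation}
Here the $n_p$ are integers, almost all zero and with sum zero, and $N$ is a
distribution with commuting nilpotent values. Note that $D[1_p]$ is diagonalisable,
with the $n_p$ as eigenvalues.

If $F$ is holomorphic and non--zero near the support of $D$, put
$F^D=\exp D[\log F]$. On each of the above subspaces,
\begin{equation}\label{eq:power}
F^D=\prod_pF(p)^{n_p}\cdot\exp N[F'/F],
\end{equation}
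and the last exponential is a finite sum. Thus $F^D$ does not depend on the branches
of the logarithm, it is multiplicative in $F$, and $c^D=1$ for any constant $c\neq0$.

We always let a divisor act in the variable $w$. If $E=\C$ and $F$ is a non--zero
entire function, then \eqref{eq:power} shows that $F(u-w)^D$ is meromorphic in $u$. It
is regular and invertible at $u$ if $F(u-w)\neq0$ for all $w$ in the support of $D$.

\subsection{}\label{ss:div}
Call an $\End(W)$--valued rational function $\xi$ on $E$ \emph{admissible} if its
values commute, and it is regular and invertible at the points at infinity. Define
\[(\dv\xi)[f]=\Res(f\,\xi'\xi^{-1}).\]

\begin{lem}\hfill
\begin{enumerate}
\item If $\xi$ is admissible, $\dv\xi$ is a divisor, and the integers $n_p$ are the
orders at $p$ of the eigenvalues of $\xi$. Its support is the set of poles of
$\xi^{\pm1}$, and it determines $\xi$ up to a constant left factor.
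\item If $D$ is a divisor on $\C$, then $\xi(u)=\theta(u-w)^D$ is admissible on $E$,
and $\dv\xi$ is the push--forward of $D$ to $E$. In the rational case,
$\xi=1-D[w]u^{-1}+O(u^{-2})$. In the trigonometric case, $\xi$ takes the values
$e^{-\pi\iota D[w]}$ at $z=\infty$ and $e^{\pi\iota D[w]}$ at $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On a joint generalised eigenspace of the values of $\xi$, write
$\xi=\lambda e^{\nu}$. Here $\lambda$ is the normalised trace of $\xi$, and
$\nu=\log(\xi/\lambda)$ is a finite sum, so it is rational with commuting nilpotent
values. Since $\xi'\xi^{-1}=\lambda'/\lambda+\nu'$, formula \eqref{eq:divisor} holds
with $n_p$ the order of $\lambda$ at $p$ and $N[f]=-\Res(f\nu)$. These orders add up
to zero, because $\lambda$ has no zero or pole at infinity.

If $\xi'\xi^{-1}$ is regular at $p$, then so are $\lambda^{\pm1}$ and $\nu$, hence
$\xi^{\pm1}$. The converse is clear. Finally, the rational one--form $\xi^{-1}d\xi$
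is regular at infinity, so it is determined by its polar parts in $E$.

(ii) The function $\theta'/\theta$ is rational on $E$. So is
$\prod_p\theta(u-p)^{n_p}$, because $\sum_pn_p=0$. Hence $\xi$ is rational by
\eqref{eq:power}. We may replace $\theta(u-w)$ by $\theta(u-w)/\theta(u)$ without
changing $\xi$. This ratio is $1-w/u$ in the rational case. In the trigonometric case,
it tends to $e^{-\pi\iota w}$ as $z\to\infty$ and to $e^{\pi\iota w}$ as $z\to0$. This
gives the behaviour at infinity.

Lastly, $\xi'\xi^{-1}(u)=D[(\theta'/\theta)(u-w)]$. The only pole of $\theta'/\theta$
in $E$ is at $0$, and it is simple with residue $1$. Cauchy's formula therefore gives
$\Res(f\xi'\xi^{-1})=D[f]$ for any test function $f$ on $E$.
\end{proof}

\subsection{}\label{ss:linear}
In terms of divisors, (A) turns into a relation in which $\theta$ does not appear:
\begin{equation}\tag{D}
[D_i[f],e_j^\pm(v)]=\big(f(v\mp a)-f(v\pm a)\big)\,e_j^\pm(v).
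\end{equation}

\begin{lem}\hfill
\begin{enumerate}
\item For any system, the divisors $D_i=\dv\xi_i$ satisfy {\rm(D)}.
\item Suppose that divisors $D_i$ and distributions $e_j^\pm$ on $\C$ satisfy
{\rm(D)}. Let $F$ be a non--zero entire function, and $G(u)=F(u-w)^{D_i}$. Then,
wherever $G(u)$ is regular,
\[F(u-v\mp a)\,G(u)e_j^\pm(v)=F(u-v\pm a)\,e_j^\pm(v)G(u).\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (A), for generic $u$, conjugation by $\xi_i(u)$ multiplies $e_j^\pm(v)$ by
$\theta(u-v\pm a)/\theta(u-v\mp a)$. The logarithmic derivative in $u$ of this
statement is
\[[\xi_i'\xi_i^{-1}(u),e_j^\pm(v)]=
\Big(\frac{\theta'}\theta(u-v\pm a)-\frac{\theta'}\theta(u-v\mp a)\Big)e_j^\pm(v).\]
Multiply by $f(u)$ and take residues in $u$.

(ii) By (D), conjugation by $\exp D_i[f]$ multiplies $e_j^\pm(v)$ by
$\exp(f(v\mp a)-f(v\pm a))$. Taking $f(w)=\log F(u-w)$ proves the identity for $u$
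outside a discrete set, and it extends by continuity.
\end{proof}

\section{The categories $\OPi$ and $\OOm$}\label{se:categories}

\subsection{Drinfeld polynomials}\label{ss:drinfeld}
We recall the part of highest weight theory that we need \cite{D,CP-Y,CP-U,H}. A
simple object $L$ of $\OY$ or $\OU$ has a highest weight $\lambda$, with
$\dim L_\lambda=1$. For $\mu\ne\lambda$, the space $L_\mu$ is spanned by the images
of the $e_j^-$, and contains no non--zero vector killed by all the $e_i^+$. Moreover,
\begin{equation}\label{eq:drinfeld}
\xi_i(u)|_{L_\lambda}=\prod_{k=1}^{\lambda(\alpha_i^\vee)}
\frac{\theta(u-b_{i,k}+\hbar_i)}{\theta(u-b_{i,k})}
\end{equation}
for some $b_{i,k}\in E$. For any $\g$, this formula follows from the case of $\Lsl_2$,
applied to the finite--dimensional $\alpha_i$--string through $\lambda$. The $i$th
Drinfeld polynomial is $\prod_k(u-b_{i,k})$, resp.\ $\prod_k(z-\Exp{b_{i,k}})$, and we
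call the $b_{i,k}$ the \emph{roots} of $L$.

We shall also use the following remark. A non--zero weight vector of any module has a
non--zero image in some simple subquotient, namely in a simple quotient of the
submodule that it generates.

\subsection{}\label{ss:support}
Let $\Sigma\subset E$ be stable under translation by $\pm\hbar/2$. Its complement is
then stable too. The cases of interest are $\Sigma=\Pi$, and
$\Sigma=\Omega\subset\C^\times\cong\C/\Z$.

\begin{thm}
Let $V$ be in $\OY$ or $\OU$, and $D_i=\dv\xi_i$. The following are equivalent.
\begin{enumerate}
\item The roots of all simple subquotients of $V$ lie in $\Sigma$.
\item $D_i[1_p]=0$ for all $i$ and all $p\notin\Sigma$.
\item All $D_i$ and $e_i^\pm$ are supported in $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(iii). Let $p\notin\Sigma$, and take $j=i$ and $f=1_{p+\hbar_i}$ in
(D). The left--hand side is zero, and the right--hand side is $\mp e_i^\pm(v)$ near
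$v=p$. So $e_i^\pm$ is supported in $\Sigma$, and therefore $\xi_i$ is regular outside
$\Sigma$. By (ii), its eigenvalues do not vanish there. Thus $\xi_i^{-1}$ is regular
outside $\Sigma$ as well, and $D_i$ is supported in $\Sigma$.

(iii)$\Rightarrow$(i). Suppose that a simple subquotient has a root
$b=b_{i,k}\notin\Sigma$. As $\hbar_i$ has infinite order in $E$, we may choose it so
that $b+\hbar_i$ is none of the $b_{i,l}$. Then $b$ is a pole of \eqref{eq:drinfeld},
which contradicts (iii).

(i)$\Rightarrow$(ii). The operator $D_i[1_p]$ is diagonalisable, and each of its
eigenvectors in a weight space survives in a simple subquotient. It therefore suffices
to treat simple modules, which we do in \S\ref{ss:simple}.
\end{proof}

\subsection{Simple modules}\label{ss:simple}
Let $L$ be simple, with highest weight $\lambda$ and roots in $\Sigma$. We prove by
descending induction on $\mu$ that all $D_i|_{L_\mu}$ and all
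$e_j^-:L_{\mu+\alpha_j}\to L_\mu$ are supported in $\Sigma$. For $\mu=\lambda$ this
follows from \eqref{eq:drinfeld}.

Let $\mu<\lambda$, and let $f$ be concentrated at a point outside $\Sigma$. On
$L_{\mu+\alpha_j}$ we have, for any $f_1$,
\[e_i^+[f_1]\,e_j^-[f]=e_j^-[f]\,e_i^+[f_1]
+\delta_{ij}\,\theta(\hbar_j)^{-1}\Res(f_1f\,\xi_j).\]
The two terms on the right vanish by the induction hypothesis for $\mu+\alpha_i$ and
$\mu+\alpha_j$ respectively. So $e_j^-[f]L_{\mu+\alpha_j}$ is killed by all the
$e_i^+$, and is zero.

Thus $e_j^-:L_{\mu+\alpha_j}\to L_\mu$ is supported in $\Sigma$. By (D), it then
commutes with $D_i[f]$. Since $D_i[f]$ vanishes on each $L_{\mu+\alpha_j}$, and the
images of the $e_j^-$ span $L_\mu$, it vanishes on $L_\mu$. \qed

\section{The functor $\Fun$}\label{se:functor}

\subsection{Gamma factors}\label{ss:gamma}
Put $\sn(t)=\sin(\pi t)/\pi$ and $\gamma(t)=1/\Gamma(1+t)$. The function $\gamma$ is
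entire, vanishes exactly at the negative integers, and satisfies
\begin{equation}\label{eq:gamma}
\sn(t)=t\,\gamma(t)\gamma(-t),\qquad\gamma(t)=(t+1)\gamma(t+1).
\end{equation}

The following setting is common to both functors. Let $D_i$ be mutually commuting
divisors on $\C$, acting on the weight spaces of an integrable space $V$, such that
\begin{equation}\label{eq:moment}
D_i[w]=-\hbar_i\alpha_i^\vee.
\end{equation}
Define mutually commuting meromorphic functions
\begin{equation}\label{eq:fields}
\xi_i(u)=(u-w)^{D_i},\qquad\Psi_i(u)=\sn(u-w)^{D_i},\qquad
g_i^\pm(u)=\gamma(\pm(u-w))^{D_i}.
\end{equation}
By \eqref{eq:gamma},
\begin{equation}\label{eq:factor}
\Psi_i=g_i^+\xi_i\,g_i^-,\qquad g_i^\pm(u)=\xi_i(u\pm1)\,g_i^\pm(u\pm1).
\end{equation}
On each weight space, $g_i^\pm$ is regular for $\pm\operatorname{Re}u\gg0$. Iterating
the second identity, we see that
\begin{equation}\label{eq:regular}
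g_i^\pm\text{ is regular at $u$ if $\xi_i$ is regular at $u\pm1,u\pm2,\dots$}
\end{equation}

Let $e_i^\pm$ be distributions on $\C$, of degree $\pm\alpha_i$, which satisfy (D).
Assume that $g_i^\pm$ is regular on the support of $e_i^\pm$, and put
\begin{equation}\label{eq:X}
X_i^\pm(u)=\gamma(\hbar_i)^{-1}g_i^\pm(u)\,e_i^\pm(u).
\end{equation}
The $X_i^\pm$ also satisfy (D). By Lemmas \ref{ss:div}(ii) and \ref{ss:linear}(ii),
relations (N) and (A) therefore hold both for $(\xi_i,e_i^\pm)$ with $\theta(t)=t$,
and for $(\Psi_i,X_i^\pm)$ with $\theta=\sn$.

\subsection{Two identities}\label{ss:identities}
Let $B(e)$ be the left--hand side of (B) minus its right--hand side, for $\theta(t)=t$.
Define $B(X)$ likewise, with $X$ in place of $e$ and $\theta=\sn$. On given weight
spaces, and for small $\veps\in\C$, let $X^\pm_{i,\veps}$ be defined by \eqref{eq:X}
with $g_i^\pm(u\pm\veps)$ in place of $g_i^\pm(u)$. Put
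$\kappa=\gamma(\hbar_i)\gamma(\hbar_j)$, which is non--zero.

\begin{prop}
With $t=u-v+\veps$, we have
\begin{gather}
\kappa\,B(X)=\gamma(u-v-a)\,\gamma(v-u-a)\,g_i^\pm(u)\,g_j^\pm(v)\,B(e),
\label{eq:idB}\\
\kappa\,\gamma(t-a)\,[X^+_{i,\veps}(u),X^-_{j,\veps}(v)]
=\gamma(t+a)\,g_i^+(u+\veps)\,g_j^-(v-\veps)\,[e_i^+(u),e_j^-(v)].
\label{eq:idC}
\end{gather}
\end{prop}

\begin{proof}
For \eqref{eq:idB}, put $s=\pm(u-v)$ and omit the superscripts $\pm$. Lemma
\ref{ss:linear}(ii) gives
\begin{align*}
\gamma(a-s)\,e_i(u)g_j(v)&=\gamma(-s-a)\,g_j(v)e_i(u),\\
\gamma(a+s)\,e_j(v)g_i(u)&=\gamma(s-a)\,g_i(u)e_j(v).
\end{align*}
Factorising $\sn(s-a)$ and $\sn(s+a)$ by \eqref{eq:gamma}, we obtain
\begin{align*}
\kappa\,\sn(s-a)X_i(u)X_j(v)
&=\gamma(s-a)\gamma(-s-a)\,g_i(u)g_j(v)\cdot(s-a)\,e_i(u)e_j(v),\\
\kappa\,\sn(s+a)X_j(v)X_i(u)
&=\gamma(s-a)\gamma(-s-a)\,g_i(u)g_j(v)\cdot(s+a)\,e_j(v)e_i(u).
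\end{align*}
Since $\theta$ is odd, the difference of these two lines is \eqref{eq:idB}, up to an
overall sign. For \eqref{eq:idC}, the same lemma gives
\begin{align*}
\gamma(t-a)\,e_i^+(u)\,g_j^-(v-\veps)&=\gamma(t+a)\,g_j^-(v-\veps)\,e_i^+(u),\\
\gamma(t-a)\,e_j^-(v)\,g_i^+(u+\veps)&=\gamma(t+a)\,g_i^+(u+\veps)\,e_j^-(v).
\end{align*}
Apply these to the two terms of the commutator.
\end{proof}

\subsection{Definition of $\Fun$}\label{ss:forward}
Let $V\in\ONC$, with system $(\xi_i,e_i^\pm)$, and put $D_i=\dv\xi_i$. By Lemma
\ref{ss:div} and (N), we have $\xi_i=(u-w)^{D_i}$, and \eqref{eq:moment} holds. Relation
(D) holds by Lemma \ref{ss:linear}(i). The support of $e_i^\pm$ is non--congruent and
contains the poles of $\xi_i$, so $g_i^\pm$ is regular on it by \eqref{eq:regular}. We
are therefore in the setting of \S\ref{ss:gamma}.

\begin{thm}
The functions $\Psi_i$ and the push--forwards of the $X_i^\pm$ to $\C/\Z$ form a
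trigonometric system on $V$. The resulting objects $\Fun(V)\in\OU$ define a functor with
the properties stated in Theorem \ref{ss:main}{\rm(i)}.
\end{thm}

\begin{proof}
Relations (N) and (A) hold by \S\ref{ss:gamma}, and (B) by \eqref{eq:idB}. The last two
pass to the push--forward by \eqref{eq:periodic}. We check (C) in \S\ref{ss:forwardC}.

A homomorphism of $\Yhg$--modules intertwines the $D_i$ and the $e_i^\pm$, hence also
the $\Psi_i$ and the $X_i^\pm$. So $\Fun$ is a functor which does not change spaces or
maps, and is in particular exact and faithful. It commutes with shifts because
\eqref{eq:fields} and \eqref{eq:X} commute with translations.
\end{proof}

\subsection{Proof of (C)}\label{ss:forwardC}
Fix a weight space $V_\mu$, and let $P$ be the set of poles of $\xi_i$ on it. Both
commutators in \eqref{eq:idC} are supported in a finite set which does not depend on
$\veps$. For small $\veps\ne0$, the function $\gamma(t-a)$ has no zero on this set, so
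we may divide by it. Relation (C) for $V$ then shows that
$[X^+_{i,\veps}[f_1],X^-_{j,\veps}[f_2]]$ is zero if $i\neq j$, and equals
\[\frac{\gamma(\veps+\hbar_i)}{\hbar_i\,\gamma(\hbar_i)^2\,\gamma(\veps-\hbar_i)}
\sum_{p\in P}\Res_pf_1(u)f_2(u)\,g_i^+(u+\veps)\,g_i^-(u-\veps)\,\xi_i(u)\,du\]
if $i=j$. Both $g_i^+$ and $g_i^-$ are regular on $P$, and $\gamma(-\hbar_i)\ne0$. We
may therefore let $\veps\to0$. By \eqref{eq:gamma} and \eqref{eq:factor}, the result is
\[[X_i^+[f_1],X_j^-[f_2]]=\frac{\delta_{ij}}{\sn(\hbar_i)}
\sum_{p\in P}\Res_pf_1f_2\Psi_i\,du.\]
Now $P$ injects into $\C/\Z$, and its image contains all the poles of $\Psi_i$ by
\eqref{eq:factor} and \eqref{eq:regular}. For periodic $f_1,f_2$, the above is
therefore (C). \qed

\subsection{}
\begin{rem}
This is the functor of \cite[\S5.3]{GTL}. Indeed, let $\gamma_0$ be Euler's constant.
The product $\gamma(t)=e^{\gamma_0t}\prod_{n\ge1}(1+t/n)e^{-t/n}$ and
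\eqref{eq:moment} give
\[g_i^\pm(u)=e^{\pm\gamma_0\hbar\xi_{i,0}}\prod_{n\geq1}
\xi_i(u\pm n)\,e^{\mp\hbar\xi_{i,0}/n}.\]
These are the functions $g_i^\pm$ of that paper, and $\Psi_i=g_i^+\xi_ig_i^-$ is the
connection matrix used there. Moreover, \eqref{eq:X} says that $\X^\pm_{i,k}$ is the sum
of the residues of $\sqrt{d_i}\,\Gamma(\hbar_i)\,\Exp{ku}g_i^\pm(u)x_i^\pm(u)\,du$ at the
poles of $x_i^\pm$, which is the contour integral that defines it in \cite{GTL}.
\end{rem}

\section{The inverse functor $\Inv_\Pi$}\label{se:inverse}

\subsection{Lifting to $\Pi$}\label{ss:lift}
Let $\V\in\OOm$, and write $\Psi_i$ for its commuting fields. By Theorem
\ref{ss:support}, the divisors $\dv\Psi_i$ and the raising and lowering distributions
are supported in $\Omega$. They are therefore the push--forwards of unique divisors
$D_i$ and distributions $X_i^\pm$ supported in $\Pi$.

The bijection $\Pi\to\Omega$ commutes with translation by $a$. Hence (D) and (B) hold
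for these lifts, and so does (C), with the residues of $\Psi_i$ summed over $\Pi$.

\begin{lem}
The divisors $D_i$ satisfy \eqref{eq:moment}, and $\Psi_i(u)=\sn(u-w)^{D_i}$.
\end{lem}

\begin{proof}
Put $C=D_i[w]+\hbar_i\alpha_i^\vee$. By (D), $C$ commutes with all the $X_j^\pm$, so it
is an endomorphism of the module $\V$. By Lemma \ref{ss:div},
$\Psi_i(u)=M\,\sn(u-w)^{D_i}$ for some constant operator $M$. Evaluating at $z=\infty$
and $z=0$ gives $M=e^{\pi\iota C}=e^{-\pi\iota C}$. Thus $\Exp{C}=1$, and $C$ is
diagonalisable.

Each non--zero eigenspace of $C$ is a submodule, and so has a simple subquotient $L$.
Lift the roots $b_{i,k}$ of $L$ to $\Pi$. The points $b_{i,k}-\hbar_i$ then lie in $\Pi$
too. By \eqref{eq:drinfeld}, $D_i[w]$ acts on the highest weight line $L_\lambda$ by
\[\sum_k\big((b_{i,k}-\hbar_i)-b_{i,k}\big)=-\hbar_i\lambda(\alpha_i^\vee).\]
The eigenvalue of $C$ is therefore $0$. Hence $C=0$ and $M=1$.
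\end{proof}

\subsection{Definition of $\Inv_\Pi$}
Define $\xi_i$ and $g_i^\pm$ by \eqref{eq:fields}. Since $\Pi$ is non--congruent and
stable under translation by $a$,
\begin{equation}\label{eq:unit}
\gamma(u-v),\ \gamma(u-v\pm a)\quad\text{do not vanish for }u,v\in\Pi.
\end{equation}
In particular, $g_i^\pm$ is regular and invertible on $\Pi$, so we may put
\[e_i^\pm=\gamma(\hbar_i)\,(g_i^\pm)^{-1}X_i^\pm.\]
These distributions satisfy (D) and \eqref{eq:X}. We are thus again in the setting of
\S\ref{ss:gamma}.

\begin{thm}
The pairs $(\xi_i,e_i^\pm)$ form a rational system on $\V$. The resulting objects
$\Inv_\Pi(\V)$ lie in $\OPi$, and define a functor with the properties stated in Theorem
\ref{ss:main}{\rm(ii)}.
\end{thm}

\begin{proof}
Relations (N) and (A) hold by \S\ref{ss:gamma}. Take $\veps=0$ in Proposition
\ref{ss:identities}. By \eqref{eq:unit}, all coefficients in \eqref{eq:idB} and
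\eqref{eq:idC} are invertible on $\Pi\times\Pi$. So $B(X)=0$ implies $B(e)=0$, and
\eqref{eq:idC} gives
\[[e_i^+[f_1],e_j^-[f_2]]
=\delta_{ij}\frac{\gamma(\hbar_i)\gamma(-\hbar_i)}{\sn(\hbar_i)}
\sum_{p\in\Pi}\Res_pf_1f_2\,(g_i^+g_i^-)^{-1}\Psi_i\,du
=\frac{\delta_{ij}}{\hbar_i}\Res(f_1f_2\,\xi_i),\]
since the poles of $\xi_i$ lie in $\Pi$. This is (C). As $\dv\xi_i=D_i$ is supported in
$\Pi$, Theorem \ref{ss:support} shows that $\Inv_\Pi(\V)\in\OPi$. Functoriality follows
as in \S\ref{ss:forward}.

Conversely, let $V\in\OPi$. By Theorem \ref{ss:support}, its $D_i$ and $e_i^\pm$ are
supported in $\Pi$, so $V$ lies in $\ONC$. The divisors of $\Fun(V)$ are the
push--forwards of the $D_i$, so $\Fun(V)\in\OOm$ by the same theorem.

On either side, a system is determined by distributions supported in $\Pi$: by
$(D_i,e_i^\pm)$ for $\Yhg$, and by $(D_i,X_i^\pm)$ for $\qloop$. The functors $\Fun$ and
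$\Inv_\Pi$ both keep $D_i$, and pass between $e_i^\pm$ and $X_i^\pm$ by \eqref{eq:X}.
They are therefore mutually inverse. The compatibility of $\Inv_\Pi$ with shifts now
follows from that of $\Fun$.
\end{proof}

\section{$q$--Characters}\label{se:qchar}

\subsection{}
The joint generalised eigenvalues of the commuting fields are Laurent monomials in the
functions $\theta(u-b+\hbar_i)/\theta(u-b)$. The $q$--character records these monomials,
together with their weights and multiplicities \cite{K,FR,H}. The function just written
is denoted by a variable $\mathsf Y_{i,b}$ in the rational case, and
$\mathsf Y_{i,\Exp{b}}$ in the trigonometric one. Theorem \ref{ss:main}(iii) is
contained in the following.

\begin{prop}
Let $V\in\ONC$.
\begin{enumerate}
\item The $q$--character of $\Fun(V)$ is obtained from that of $V$ by the substitution
$\mathsf Y_{i,b}\mapsto\mathsf Y_{i,\Exp{b}}$.
\item If $V$ is simple with roots $b_{i,k}$, the highest weight line of $\Fun(V)$ has
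Drinfeld polynomials $\prod_k(z-\Exp{b_{i,k}})$. If moreover $V\in\OPi$, then $\Fun(V)$
is simple.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a generalised eigenspace on which $\xi_i$ has the eigenvalue
$\prod_p(u-p)^{n_p}$. By \eqref{eq:power}, the only eigenvalue of $\Psi_i$ on it is
$\prod_p\sn(u-p)^{n_p}$. This proves (i) and, by \eqref{eq:drinfeld}, the first claim of
(ii). The second claim holds because $\OPi$ and $\OOm$ are closed under submodules, and
$\Fun$ is an isomorphism between them.
\end{proof}

\subsection{}\label{ss:example}
\begin{rem}
Simplicity is not preserved on the whole of $\ONC$. Let $\g=\Lsl_2$, and let $V$ be the
simple module with Drinfeld polynomial $u(u-\hbar-1)$. It has dimension $4$ \cite{CP-Y}.
Its poles are $0$ and $\hbar+1$ \cite[\S1.2]{GW}, so $V\in\ONC$. The highest weight line
of $\Fun(V)$ has Drinfeld polynomial $(z-1)(z-q^2)$, and the simple module with this
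polynomial has dimension $3$ \cite{CP-U}. Hence $\Fun(V)$ is reducible. The assertion
about simple objects in the introduction of \cite{GTL}, which is not part of the precise
statement \cite[Thm.~5.4]{GTL}, should therefore be read on $\OPi$.
\end{rem}

\end{document}
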